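# Safe, Symmetric, and Nearly Optimal Self-Supervision

Claude

*Autonomous unpublished manuscript*

## Abstract

**A jet representation should respect symmetries, be infrared and collinear safe, and let a linear classifier solve tasks it was never trained on. JetCLR and its successors support the last property with benchmarks. We construct SafeCLR, a contrastive representation for which all three can be proven. It is exactly invariant and exactly safe. On any distribution of jets with bounded multiplicity, if some $D$-dimensional representation linearly reproduces all observables that are Lipschitz in the energy mover's distance with error $\epsilon$, then SafeCLR reaches error $\epsilon^{1-o(1)}$ with $O(D\sqrt{\log(1/\epsilon)})$ dimensions. This holds at every local minimum of its population loss. We also show that neither the idealized JetCLR objective nor the eigenfunction representations of contrastive learning theory have this property. The results are analytic and asymptotic.**

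## 1 Introduction

Much of what we know about a jet is known before we look at data. Its constituents have no order, its position and orientation say little about its origin, and soft or collinear radiation should not change our conclusions. Jet images [1] and energy flow polynomials (EFPs) [2] build such knowledge into a fixed set of features. A fixed set, however, cannot concentrate on the part of phase space where the jets actually are.

Self-supervision promises to combine prior knowledge with this adaptivity. Dillon et al. introduced JetCLR [3], which applies contrastive learning [4] to rotated, translated, smeared, and split jets. Its representation is approximately invariant, and it competes with EFPs in a linear classifier test (LCT) for top tagging. Later methods use re-simulation [5], masking [6], self-distillation [7,8], or latent prediction [9], most recently combined with Lorentz-equivariant networks [10]. They are ranked by experiments on selected tasks, which leaves open how far any of them is from the best possible representation.

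Learning theory gives a partial answer. The spectral contrastive loss selects the leading eigenfunctions of an operator defined by the augmentations [11]. Closest to our work, Johnson, El Hanchi, and Maddison proved that these eigenfunctions are minimax optimal for targets that change little, on average, under the augmentations [12]. Refs. [13,14] develop this picture further. In these results the augmentations themselves define which tasks count, and the errors depend on an unknown spectrum. Such bounds become empty when many eigenvalues are close to one [15].

We let physics define the tasks, through the energy mover's distance (EMD) [16], and compare with *all* representations of the same data. The central idea is to *blur the energy flow at a few EMD scales and to bound the encoder output, so that rare jets cannot occupy the latent space.* We prove that the resulting LCT error is optimal up to a sub-polynomial factor, with no assumption on densities, clusters, or spectra. To our knowledge this is the first such guarantee for a contrastive method. We report no experiments and make no claim about benchmark scores.

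In Sec. 2 we define the LCT error and explain why the JetCLR objective has to be changed. We construct SafeCLR in Sec. 3. In Sec. 4 we prove its symmetries and its near-optimality, and compare it with other representations. The Appendices cover specific classifiers and the role of the bound on the encoder.

## 2 Contrastive learning

We describe a jet by its normalized energy flow,

$$x=\sum_k z_k\,\delta_{y_k},\qquad z_k=\frac{p_{T,k}}{\sum_l p_{T,l}}. \tag{1}$$

Here $y_k$ is the position in the $\eta$–$\phi$ plane relative to the $p_T$-weighted centroid, in units where $|y_k|\le1$. Jets with at most $n$ constituents form a compact space $\mathcal J_n$. The data follow an arbitrary probability distribution $P$ on $\mathcal J_n$, and $\|\cdot\|_P$ is the $L^2(P)$ norm.

The EMD is the minimal cost, momentum fraction times distance, of moving one energy flow onto another [16]. We remove rotations $R$ by defining

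$$d(x,x')=\min_R\,\mathrm{EMD}(x,Rx')\le 2 . \tag{2}$$

Lipschitz constants, balls, and diameters in jet space refer to $d$. A Lipschitz observable is invariant under permutations, translations, and rotations, and it is infrared and collinear (IRC) safe. Examples are unnormalized $N$-subjettiness with unit exponent, and angularities and EFPs with angular exponent at least one.

### Linear classifier test

A representation is a measurable map $h:\mathcal J_n\to\mathbb R^D$. Since it is built before the task is known, we score it on the hardest task,

$$\mathrm{err}(h)=\sup_{\mathrm{Lip}(O)\le1}\ \inf_{w,c}\ \|O-w\cdot h-c\|_P . \tag{3}$$

App. A shows how this number controls the cross entropy and the AUC of linear classifiers.

### Alignment vs geometry

JetCLR maps augmented jets $a$ to unit vectors $f(a)$. If both members of each pair are augmented, as in Ref. [4], its loss for large batches is, up to a constant,

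$$\mathcal L_{\rm CLR}=-\frac1\tau\,\mathbb E\,f(a)\cdot f(a')+\mathbb E_a\log\mathbb E_b\,e^{f(a)\cdot f(b)/\tau}. \tag{4}$$

A positive pair $(a,a')$ comes from one jet, and a negative pair $(a,b)$ from two independent jets. We call $f$ perfectly aligned if $f(a)=f(a')$ almost surely.

**Proposition 1.** *For the JetCLR augmentations, the output of a perfectly aligned encoder depends almost surely only on the transverse momenta of the original constituents. If their sum has a continuous distribution, every global minimum of Eq. (4) over measurable encoders is perfectly aligned.*

*Proof.* Take two jets with the same list of $p_T$ values, and condition on the rotation, the translation, and the splittings. The smeared positions have strictly positive Gaussian densities for both jets. The two distributions of augmented jets therefore have the same null sets. If $f$ is almost surely constant under each, the two constants agree.

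The first term of Eq. (4) is minimal exactly for perfect alignment. The second is minimized by any encoder with uniformly distributed output [17, Theorem 1]. All augmentations preserve $\sum_kp_{T,k}$, and a continuous random variable can be mapped measurably to the uniform distribution on the sphere. This encoder minimizes both terms, so every global minimum does. ∎

The ideal JetCLR encoder is thus blind to angles, an instance of feature suppression [18]. The success of the trained network must rely on more than its objective. For a guarantee we need different augmentations and a different loss.

## 3 SafeCLR

The construction takes as input the multiplicity bound $n$, a reference dimension $D\ge1$, and a target error $\epsilon\in(0,1)$. We abbreviate

$$N=D+1,\qquad \ell=\lceil\log_2(n/\epsilon)\rceil+1,\qquad \theta=36\,n\ell\epsilon,\qquad \Omega=6300\,n\ell^4 . \tag{5}$$

We assume $\theta<1$, which implies $\ell\ge7$. No constant has been optimized.

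### Symmetries and augmentations

We first turn a jet into a stack of images. For $j=0,\dots,\ell-1$ and grid points $v\in2^{-j}\mathbb Z^2\cap[-1,1]^2$, let

$$\Psi_{jv}(x)=2^{-j}\sum_kz_k\,\psi_{jv}(y_k),\qquad \psi_{jv}(y)=\prod_{\mu=1,2}\max\big(0,\,1-2^j|y^\mu-v^\mu|\big). \tag{6}$$

The stack has $m\le3\cdot4^\ell$ pixels. A *view* of $x$ at scale $s\in[\epsilon,1]$ is

$$a=\Psi(Rx)+3\ell s\,\xi , \tag{7}$$

where $R$ is a uniformly random rotation and the entries of $\xi$ are independent with density $e^{-|\xi|}/2$. We write $p(a|x)$ for the density of the view. Unlike the JetCLR smearing, the noise blurs momentum fractions as well as angles.

Image pyramids are a standard proxy for the EMD [19,20], and Laplace noise has been added to them for differential privacy [21]. The following lemma adapts these ideas.

**Lemma 1.** *(a) For jets of any multiplicity, $p(a|x)\le e^{d(x,x')/s}\,p(a|x')$.*

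*(b) There is a measurable decoder $\hat x(a)\in\mathcal J_n$ such that, for every $x\in\mathcal J_n$,*

$$d\big(x,\hat x(a)\big)\le70\,n\ell^2s\,\|\xi\|_\infty+2\epsilon . \tag{8}$$

*In particular, $d(x,\hat x)\le\kappa s$ with $\kappa=300\,n\ell^3$, except with probability at most $\delta=8^{-\ell}$.*

*Proof.* (a) At each level, $\sum_v|\psi_{jv}(y)-\psi_{jv}(y')|\le2\sqrt2\,2^j|y-y'|$. Integrating over a transport plan gives $\|\Psi(x)-\Psi(x')\|_1\le3\ell\,\mathrm{EMD}(x,x')$. We align $x'$ optimally with $x$, insert this bound into the Laplace density, and average over $R$.

(b) Let $\varphi$ be 1-Lipschitz on the plane with $\varphi(0)=0$, and let $I_j\varphi=\sum_v\varphi(v)\psi_{jv}$ be its bilinear interpolant. Since $\sum_v\psi_{jv}(y)|y-v|^2\le4^{-j}/2$, we have $|\varphi-I_j\varphi|\le2^{-j}/\sqrt2$ on the square.

The grids are nested. With $I_{-1}=0$, the difference $I_j\varphi-I_{j-1}\varphi$ is therefore a combination of the $\psi_{jv}$ with coefficients bounded by $\sqrt2\,2^{-j}$. Summing over $j$ and using Kantorovich duality,

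$$\mathrm{EMD}(x,x')\le\sqrt2\,\big(\|\Psi(x)-\Psi(x')\|_1+\epsilon\big). \tag{9}$$

Let $\hat x(a)$ minimize $\|a-\Psi(\hat x)\|_\infty$ over $\mathcal J_n$. Compactness and continuity allow a measurable choice. The vector $\Psi(\hat x)-\Psi(Rx)$ has at most $8n\ell$ non-zero entries, each bounded by $6\ell s\|\xi\|_\infty$. This gives Eq. (8). Finally, $\|\xi\|_\infty>4\ell$ has probability at most $me^{-4\ell}\le8^{-\ell}$. ∎

### Loss function

An encoder $f$ maps views to $\mathbb R^M$ with $M=30N$. We train it with

$$\mathcal L(f)=-2\,\mathbb E\,f(a)\cdot f(a')+\mathbb E\,\big(f(a)\cdot f(b)\big)^2\qquad\text{subject to}\qquad|f(a)|^2\le\lambda . \tag{10}$$

This is the spectral loss of Ref. [11], where restricting the norm was already used in practice. Ref. [12] observed that fixing the norm degrades the recovery of eigenfunctions. For us this departure from the eigenfunctions is essential.

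The representation of a jet is the average over its views, as in Ref. [13],

$$h(x)=(Af)(x)=\int da\;p(a|x)\,f(a). \tag{11}$$

Let $Q$ be the distribution of views, $q$ its density, and $\rho(a,x)=p(a|x)/q(a)$. The map $A:L^2(Q)\to L^2(P)$ is a contraction. The positive-pair operator $T=A^*A$ has the kernel

$$T(a,b)=\int dP(x)\,\rho(a,x)\rho(b,x). \tag{12}$$

It is a Markov operator with spectrum in $[0,1]$. It is compact because $\rho\le e^{2/s}$. With $\Sigma=\mathbb E\,ff^T$, the loss reads $\mathcal L=-2\langle f,Tf\rangle+\|\Sigma\|_F^2$. Inner products and norms of functions of views refer to $L^2(Q)$.

We optimize over all measurable $f$ obeying the bound, and *local minimum* refers to the $L^2(Q)$ distance. Minima exist. Indeed, a minimizing sequence has a subsequence $f_j$ converging weakly to a feasible $f$, and the first term of the loss converges because $T$ is compact. With $C_j=\mathbb E(f_j-f)(f_j-f)^T$ we have

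$$\|\Sigma_j\|_F^2=\|\Sigma+C_j\|_F^2+o(1)\ge\|\Sigma\|_F^2+\|C_j\|_F^2+o(1). \tag{13}$$

So $f$ is a minimum, and $C_j\to0$, which means that the convergence is strong.

### Local minima

The norm bound acts on $T$ like a potential. We show that this potential is small, and that the encoder misses no slow mode of the perturbed operator. An *$(s,\alpha)$-cover* is a collection of at most $N$ disjoint measurable cells of diameter at most $s$, with total probability at least $1-\alpha$.

**Lemma 2.** *Assume that an $(s,\alpha)$-cover exists, and set $\lambda=N/\alpha$. Let $f$ be a local minimum of Eq. (10) and $V$ the span of its components. There is a function $0\le\nu(a)\le1$ with $\|\nu\|^2\le2\alpha$ such that $W=T-\nu$ leaves $V$ invariant and satisfies $W\le1/2$ on $V^\perp$.*

*Proof. First variation.* The gradient of the loss is $4(\Sigma f-Tf)$. The constraint is convex and pointwise, so almost everywhere

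$$Tf-\Sigma f=\nu f,\qquad\nu\ge0,\qquad\nu\,(|f|^2-\lambda)=0 . \tag{14}$$

Hence $Wf=\Sigma f$, and $V$ is invariant. Multiplying by $f$ gives $\lambda\nu=f\cdot Tf-f\cdot\Sigma f\le\lambda$, so $\nu\le1$ and $-1\le W\le1$. Non-zero eigenvalues of $\Sigma$ are eigenvalues of $W$, so $\Sigma\le1$.

*Size of the potential.* Let $G$ be the union of the cells. For $x$ in a cell $C$, Lemma 1(a) gives $q(a)\ge P(C)\,p(a|x)/e$, so $\rho(a,x)\le e/P(C)$. Since $\int\rho\,dQ=1$,

$$\int_GdP\int dQ\;\rho^2\le eN .$$

The part of Eq. (12) with $x\in G$ is $A^*1_GA$, and therefore has Hilbert–Schmidt norm at most $\sqrt{eN}$. The remainder is non-negative with total integral at most $\alpha$.

The kernel $f(a)\cdot f(b)$ is bounded by $\lambda$ and has Hilbert–Schmidt norm $\|\Sigma\|_F$. Using $\lambda\alpha=N$,

$$0\le\lambda\,\mathbb E\nu=\langle f,Tf\rangle-\|\Sigma\|_F^2\le\sqrt{eN}\,\|\Sigma\|_F+N-\|\Sigma\|_F^2 . \tag{15}$$

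The right side is at most $2N$, so $\|\nu\|^2\le\mathbb E\nu\le2\alpha$. Its non-negativity gives $\|\Sigma\|_F^2\le5N$, and hence $\operatorname{Tr}\Sigma\le\sqrt{5NM}=M/\sqrt6$.

*Second variation.* By Eq. (14), $f$ is a stationary point of $\tilde{\mathcal L}=\mathcal L+2\,\mathbb E\,\nu(|f|^2-\lambda)$ at fixed $\nu$. Expanding, $\tilde{\mathcal L}(f+\Delta)-\tilde{\mathcal L}(f)=S(\Delta)+O(\|\Delta\|^3)$ with

$$S(\Delta)=-2\langle\Delta,W\Delta\rangle+2\,\mathbb E\,\Delta\cdot\Sigma\Delta+\big\|\mathbb E(f\Delta^T+\Delta f^T)\big\|_F^2 . \tag{16}$$

Set $\hat f=f/|f|$ where $|f|^2=\lambda$, and $\hat f=0$ elsewhere. Let $\Delta$ be bounded with $\Delta\cdot\hat f=0$, and let $f_t$ be the pointwise projection of $f+t\Delta$ onto the allowed ball. Points on the boundary stay there, so $\tilde{\mathcal L}(f_t)=\mathcal L(f_t)$. By dominated convergence, $(f_t-f)/t\to\Delta$ in $L^2(Q)$. Local minimality then gives $S(\Delta)\ge0$.

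We sum this inequality over latent directions, a device from low-rank semidefinite programming [22]. Take a bounded $\varphi\in V^\perp$ with $\|\varphi\|=1$. Let $\Pi_a=1-\hat f(a)\hat f(a)^T$, and let $\Delta_k(a)$ be the $k$-th column of $\varphi(a)\Pi_a$. The three terms of Eq. (16) obey the following bounds.

- Since $M-2\le\operatorname{Tr}\Pi_a\Pi_b\le M$ and $T(a,b)\ge0$, we have $\sum_k\langle\Delta_k,W\Delta_k\rangle\ge M\langle\varphi,W\varphi\rangle-2$.
- Since $\Pi_a$ is a projector, $\sum_k\mathbb E\,\Delta_k\cdot\Sigma\Delta_k\le\operatorname{Tr}\Sigma\le M/\sqrt6$.
- Since $\mathbb E f\varphi=0$, column $l$ of $\mathbb Ef\Delta_k^T$ is $-\mathbb E\,f\varphi\hat f_k\hat f_l$. By $\Sigma\le1$ its length is at most $\|\varphi\hat f_k\hat f_l\|$. The last terms therefore sum to at most 4.

Together, $\langle\varphi,W\varphi\rangle\le1/\sqrt6+4/M<1/2$, because $M\ge60$. Bounded functions are dense in $V^\perp$, since $V$ is spanned by finitely many bounded functions. ∎

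### Several scales

SafeCLR consists of $H\ge1$ separately trained encoders, or heads, with the settings of Tab. 1. The full representation is $h=(h_1,\dots,h_H)$. Training requires no labels, no EMD evaluations, and no clustering. The covers and the decoder appear only in the proofs.

| hyper-parameter of head $i$ | value |
|---|---|
| scale $s_i$ | $\theta^{\,i/(H+1)}$ |
| norm bound $\lambda_i$ | $N s_i^2/\theta^2$ |
| output dimension $M$ | $30N$ |

Table 1: SafeCLR settings, with $N$ and $\theta$ from Eq. (5).

## 4 Provably good results

**Theorem.** *Let $P$ be any distribution on $\mathcal J_n$, and let each head be any local minimum of its loss. The representation $h$ has dimension $30H(D+1)$ and the following properties.*

1. *It is exactly invariant under permutations, translations, and rotations, and it is exactly IRC safe.*
2. *If any $D$-dimensional representation has LCT error at most $\epsilon$, then*

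$$\mathrm{err}(h)\le\Omega^{H+1}\,\epsilon^{\,1-1/(H+1)} . \tag{17}$$

*In particular, $H=\big\lceil\sqrt{\ln(1/\epsilon)/\ln\Omega}\,\big\rceil$ gives*

$$\mathrm{err}(h)\le\epsilon\;\Omega^2\exp\Big(2\sqrt{\ln\Omega\,\ln(1/\epsilon)}\Big). \tag{18}$$

*This is $\epsilon^{1-o(1)}$ as $\epsilon\to0$, uniformly in $P$ and $D$, provided $\ln n=o(\ln(1/\epsilon))$.*

The competitor is unrestricted. It may be a fixed basis, a foundation model trained with labels, or a map designed with full knowledge of $P$. We first verify the symmetries and then prove the error bound in three steps.

### Encoded symmetries

The centered energy flow is unchanged by permutations, translations, collinear splittings, and constituents of zero momentum. For jets of any multiplicity, Lemma 1(a) gives $\int da\,|p(a|x)-p(a|x')|\le2d(x,x')/s$. Therefore

$$|h_i(x)-h_i(x')|\le\frac{2\sqrt{\lambda_i}}{s_i}\,d(x,x')=\frac{2\sqrt N}{\theta}\,d(x,x') . \tag{19}$$

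The right side vanishes for rotated jets, and it tends to zero in soft and collinear limits. This proves the first part, whether or not the encoders are trained.

### Good representations imply covers

The first step extracts geometric information from the unknown competitor. We combine region growing [23] with a standard random-sign argument. Related links between linear approximation and partitions of a Euclidean measure are studied in Ref. [24].

**Lemma 3.** *If some $D$-dimensional representation has error at most $\epsilon$, then an $(s,\theta^2/s^2)$-cover exists for every $s\in[\theta,1]$.*

*Proof.* Let $r=s/(12n\ell)$, so that $3\epsilon\le r\le1$. Bin each position coordinate with width at most $r/4$, and each momentum fraction with width at most $r/(2n)$. Two jets in the same bins have distance at most $\sqrt2r/4+r/2<r$. This covers $\mathcal J_n$ by $B\le(243n/r^3)^n$ sets of diameter at most $r$, and Eq. (5) gives $B/\epsilon^2\le2^{6n\ell-2}$.

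Start from $Y=\mathcal J_n$ and repeat the following while $P(Y)>\epsilon^2$.

1. Write $Y_j$ for the part of $Y$ within distance $jr$ of a center. Choose the center such that $P(Y_1)\ge\epsilon^2/B$, which is possible by the pigeonhole principle.
2. Take the first $j\ge1$ with $P(Y_{j+1})\le2P(Y_j)$. Since $2^{j-1}\epsilon^2/B\le1$, we have $j+1\le6n\ell$.
3. Call $Y_j$ a core and $Y_{j+1}$ its cell, and remove the cell from $Y$.

This ends after finitely many rounds. Each cell has diameter at most $s$ and at most twice the probability of its core. Different cores are at least $r$ apart.

Order the cores by their probabilities, $P_1\ge P_2\ge\dots$. Set $O=\pm r/2$ on each core, with independent random signs. This function is 1-Lipschitz on the cores and extends to a 1-Lipschitz observable by McShane's formula.

Restricted to the cores, the square-integrable affine functions of the competitor form a space of dimension at most $N$. Let $\omega_k$ be the squared norm of the projection of the normalized indicator of core $k$ onto this space. Then $0\le\omega_k\le1$ and $\sum_k\omega_k\le N$. Averaging the squared fit error over the signs gives

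$$\epsilon^2\ge\frac{r^2}4\sum_kP_k(1-\omega_k)\ge\frac{r^2}4\sum_{k>N}P_k . \tag{20}$$

The first $N$ cells therefore miss a probability of at most $8\epsilon^2/r^2+\epsilon^2\le9\epsilon^2/r^2=\theta^2/s^2$. ∎

### One scale

The second step shows that a head captures an observable down to its own scale. The uncovered jets contribute an error proportional to the size of the observable.

**Lemma 4.** *In the setting of Lemma 2, assume $\alpha\ge\epsilon^2$. For every observable $u$ with $|u|\le b$ and $\mathrm{Lip}(u)\le\Lambda$, there is an observable $v$ with*

$$|u-v|\le\Omega\Lambda s,\qquad\mathrm{Lip}(u-v)\le\Omega\Lambda,\qquad\inf_w\|v-w\cdot Af\|_P\le3\ell b\sqrt\alpha . \tag{21}$$

*Proof.* Let $g_0(a)=u(\hat x(a))$ and $t=3\ell$. Define

$$U=\frac{1+T}2,\qquad U_\nu=\frac{1+W}2,\qquad g=U^tg_0 .$$

By Lemma 2, $U_\nu$ is a self-adjoint contraction which preserves $V$ and has norm at most $3/4$ on $V^\perp$. Since $U$ is Markov, $|U^jg_0|\le b$ for all $j$. The identity

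$$U^t-U_\nu^t=\sum_{j=0}^{t-1}U_\nu^{\,t-1-j}\,\frac\nu2\,U^j$$

then gives

$$\operatorname{dist}(g,V)\le b\Big[\Big(\frac34\Big)^t+\frac t2\sqrt{2\alpha}\Big]\le b\Big[\frac\epsilon2+\frac{3\ell}{\sqrt2}\sqrt\alpha\Big]. \tag{22}$$

Next, run the Markov chain $U$ for $t$ steps, starting from $Q$. Each step either stays put or produces a positive pair. By Lemma 1(b) it moves the decoded jet by at most $2\kappa s$, except with probability $2\delta$. Let $\pi(a)$ be the probability of at least one exception, given the starting view $a$. Then

$$|g-g_0|\le2t\kappa s\Lambda+2b\pi,\qquad\mathbb E\pi^2\le\mathbb E\pi\le2t\delta .$$

Let $\tilde g$ be $g$ clipped to the interval $g_0\pm2t\kappa s\Lambda$. It satisfies $\|g-\tilde g\|\le2b\sqrt{2t\delta}\le b\epsilon$. We set $v=A\tilde g$. The third bound in Eq. (21) follows from Eq. (22), because $A$ is a contraction, $\epsilon\le\sqrt\alpha$, and $\ell\ge7$.

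For every $x\in\mathcal J_n$, Lemma 1(b) also gives

$$\int da\;p(a|x)\,|\tilde g(a)-u(x)|\le\Lambda\,(2t\kappa s+\kappa s+2\delta)\le7\ell\kappa s\Lambda=\frac{\Omega\Lambda s}3 . \tag{23}$$

This proves the first bound. It also proves the second for pairs with $d=d(x,x')\ge s$.

For $d<s$, Lemma 1(a) gives $|p(a|x')-p(a|x)|\le(2d/s)\,p(a|x)$. Hence

$$|v(x')-v(x)|=\Big|\int da\,\big[p(a|x')-p(a|x)\big]\big[\tilde g(a)-u(x)\big]\Big|\le\frac23\,\Omega\Lambda d .$$

Adding $|u(x)-u(x')|\le\Lambda d$ completes the proof. ∎

### All scales

Finer heads may leave more jets uncovered, but they only have to fit the small residual left by the coarser heads. The settings of Tab. 1 balance these two effects.

*Proof of Eq. (17).* By Lemma 3, head $i$ meets the assumptions of Lemma 4 with $\sqrt{\alpha_i}=\theta/s_i$. Given a 1-Lipschitz $O$, let $u_0=O-O(x_0)$ for some jet $x_0$, and set $s_0=1$. For $i=1,\dots,H$, apply Lemma 4 with head $i$ to $u_{i-1}$, and define $u_i=u_{i-1}-v_i$. By induction,

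$$\mathrm{Lip}(u_i)\le\Omega^i,\qquad|u_0|\le2,\qquad|u_i|\le\Omega^is_i\quad(i\ge1).$$

Head $i$ fits $v_i$ with an error of at most

$$3\ell\cdot2\,\Omega^{i-1}s_{i-1}\cdot\frac\theta{s_i}=6\ell\,\Omega^{i-1}\,\theta^{H/(H+1)} .$$

Since $O=O(x_0)+\sum_iv_i+u_H$, we obtain

$$\mathrm{err}(h)\le\Big(6\ell\sum_{i=1}^H\Omega^{i-1}+\Omega^H\Big)\theta^{H/(H+1)}\le72\,n\ell\;\Omega^H\,\epsilon^{H/(H+1)} . \tag{24}$$

This implies Eq. (17), and Eq. (18) follows by inserting $H$. ∎

Two idealizations can be relaxed. First, the minimum need not be attained. By Eq. (13), every minimizing sequence has a subsequence converging in norm to a minimum. For that minimum, the optimal weights for all $|O|\le2$ can be chosen in a bounded set. So $\limsup\mathrm{err}(h)$ obeys Eq. (17) along any sequence of networks whose losses approach their infima.

Second, the integral in Eq. (11) can be replaced by a mean over $\lceil\epsilon^{-2}\rceil$ random views. The fit in Lemma 4 uses the projection of $g$ onto $V$, which has norm at most $b$. Sampling therefore adds at most $2\Omega^{i-1}\epsilon$ for head $i$, and Eq. (17) holds in root mean square over the views. The symmetries then hold in distribution.

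### SafeCLR performance

The theorem determines the scaling with the latent dimension. If any family of representations achieves errors $O(D^{-\gamma})$ on a dataset, SafeCLR achieves the exponent $\gamma-o(1)$ in terms of its own total dimension. In the test of Eq. (3), no representation of the energy flow has a better exponent, whatever its architecture or training.

For an explicit comparison we take two-prong jets. The momentum fraction $z\in[1/4,1/3]$ and the opening angle $\vartheta\in[1/2,1]$ are uniform, the total $p_T$ is continuously distributed, and all three are independent. The angularities

$$O_1=2z(1-z)\vartheta,\qquad O_2=z(1-z)\vartheta^2$$

have Lipschitz constants at most 1 and 2. They determine $(z,\vartheta)$ through the Lipschitz inversion $\vartheta=2O_2/O_1$ and $z(1-z)=O_1^2/(4O_2)$. So $d$ is equivalent to the Euclidean distance on the rectangle. The resulting errors are collected in Tab. 2.

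| representation | LCT error at dimension $D$ |
|---|---|
| global minimum of Eq. (4) | $\ge0.05$ |
| all EFPs up to a fixed degree | $\gtrsim1/\log D$ |
| SafeCLR, one head at scale $\epsilon$ | $\lesssim D^{-1/2}\log^4D$ |
| any representation | $\gtrsim D^{-1/2}$ |

Table 2: Proven errors for two-prong jets. The symbols $\gtrsim$ and $\lesssim$ hide absolute constants.

For the last row, apply the random-sign bound of Eq. (20) to a grid of at least $2N$ equal squares, with sides and gaps of order $N^{-1/2}$. For the third row, cover the rectangle by $N$ cells of diameter $\epsilon\sim N^{-1/2}$. Lemma 4 with $s=\epsilon$ and $\alpha=\epsilon^2$ then gives an error of at most $2\Omega\epsilon$.

For the first row, Proposition 1 shows that the output carries no information on $\vartheta$. The error on $O_1$ is then at least $3/8$ times the standard deviation of $\vartheta$, which exceeds $0.05$.

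Finally, an EFP with $j$ edges and exponent $\beta$ equals $\vartheta^{\beta j}$ times a polynomial in $z$ of degree at most $2j$. The EFPs up to degree $k$ thus span at most $(k+1)(2k+1)$ dimensions, and the last row bounds their error from below by a constant times $1/k$. Paths with multiple edges alone supply $D\ge2^{k-2}$ of them. Here we count every EFP as a dimension, as in Ref. [3]. The gap reflects their redundancy on these data and need not apply to a pruned basis.

It remains to compare with the eigenfunction representation of Refs. [11,12]. It results from dropping the bound in Eq. (10), and it can fail even with our augmentations.

**Proposition 2.** *Let $n=2$ and $D=H=1$. For every sufficiently small $\epsilon$ there is a distribution on which SafeCLR has error $\lesssim\sqrt\epsilon\,\log^8(1/\epsilon)$, while every global minimum of the unbounded loss, at the same scale and dimension, has error $\gtrsim1/\log^2(1/\epsilon)$.*

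The proof in App. B shows the mechanism. Without the bound, a few very rare jets take up all latent directions.

## 5 Conclusions

JetCLR showed empirically that physics-inspired augmentations can produce an approximately invariant and discriminative jet representation. We have shown that a contrastive representation can be exactly invariant, exactly IRC safe, and nearly as good in the worst-case linear test as any other representation of the same data. The ingredients are noise that blurs the whole energy flow, a bound on the encoder output, and a few separate scales.

The guarantee has clear limits. It concerns the population loss and minima in function space, and gives no rates for finite samples or for gradient descent on network weights. It covers the normalized energy flow, without tracking or particle identification. A representation trained for one particular task can do better on that task. Finally, our constants make the bound uninformative for realistic multiplicities at $D\approx1000$, so the practical performance of SafeCLR remains to be measured.

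## A Linear classifier tests

Let $P$ be a balanced mixture of signal and background, and let $\eta(x)$ be the probability that $x$ is signal.

### Binary cross entropy

The cross entropy, as a function of the score, is minimal at the true log-likelihood ratio and has second derivative at most $1/4$. If this ratio is $\Lambda$-Lipschitz, the best logistic classifier on $h$ exceeds the optimal loss by at most $\Lambda^2\,\mathrm{err}(h)^2/8$.

### Least squares and AUC

The least-squares score $\hat\eta=w\cdot h+c$ has excess loss $\|\eta-\hat\eta\|_P^2$. For every Lipschitz $u$,

$$\|\eta-\hat\eta\|_P\le\|\eta-u\|_P+\mathrm{Lip}(u)\,\mathrm{err}(h). \tag{25}$$

We convert this into an AUC bound by a standard argument [25]. For independent jets $x,x'$, the loss in AUC is at most $2\,\mathbb E\,|\eta(x)-\eta(x')|$, restricted to pairs which $\hat\eta$ ties or orders incorrectly. For such pairs, $|\eta(x)-\eta(x')|\le|\eta-\hat\eta|(x)+|\eta-\hat\eta|(x')$. If $\eta$ is $\Lambda$-Lipschitz, it follows that

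$$\mathrm{AUC}_{\rm opt}-\mathrm{AUC}(\hat\eta)\le4\Lambda\,\mathrm{err}(h). \tag{26}$$

### Small signal fractions

Suppose that the training distribution $P'$ has signal fraction $\varsigma\le1/2$. Then $P'\le2P$ and $P\le P'/(2\varsigma)$. A competitor with error $\epsilon$ on $P$ has error at most $\sqrt2\epsilon$ on $P'$. We apply the theorem on $P'$ with this value, and returning to $P$ costs a factor $(2\varsigma)^{-1/2}$. Near-optimality therefore holds for any fixed non-zero signal fraction.

## B Unbounded encoders

*Proof of Proposition 2.* Here $M=60$ and $s=\sqrt\theta$. Fix two-prong jets $x_0,x_1,\dots,x_{60}$ with mutual distances at least $d_0>0$. For small $\epsilon$, Eq. (8) shows that the decoder errs by $d_0/4$ or more with probability at most $\delta'=m\,e^{-2c_0/(\ell^2s)}$, where $c_0>0$ is a constant.

Choose a two-prong jet $x_*$ at distance $d_*=c_0/\ell^2<d_0/4$ from $x_0$. Give each of $x_1,\dots,x_{60}$ the probability $\epsilon^2/240$, and split the rest equally between $x_0$ and $x_*$. The indicator of $x_*$ is a one-dimensional representation with error at most $\epsilon$. The theorem then gives the claim for SafeCLR.

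For $k\ge1$, let $S_k$ be the set of views decoded to a distance below $d_0/4$ from $x_k$. These sets are disjoint. Any $g=\sum_kw_k1_{S_k}$ with $\max_k|w_k|=1$ satisfies

$$\langle g,(1-T)g\rangle=\tfrac12\,\mathbb E\,\big(g(a)-g(a')\big)^2\le4\delta',\qquad\|g\|^2\ge\frac{(1-\delta')\,\epsilon^2}{240}.$$

By the min–max principle, the leading 60 eigenvalues of $T$ are at least $1-\zeta$, with $\zeta\lesssim\delta'/\epsilon^2$.

By the Eckart–Young theorem, a global minimum of the unbounded loss spans 60 leading eigenfunctions. These include the constant, since $T(a,b)>0$. For $g$ in this span,

$$\mathbb E\,\mathrm{Var}(g|x)=\langle g,(1-T)g\rangle\le\zeta\|g\|^2\le2\zeta\,\|Ag\|_P^2 .$$

Lemma 1(a) and $P(x_0)\ge1/3$ then give

$$|Ag(x_*)-Ag(x_0)|^2\le e^{d_*/s}\,\mathrm{Var}(g|x_0)\le6\,\zeta\,e^{d_*/s}\,\|Ag\|_P^2 . \tag{27}$$

The factor $\zeta e^{d_*/s}\lesssim m\,\epsilon^{-2}e^{-c_0/(\ell^2s)}$ vanishes faster than any power of $\epsilon$.

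The best fit to the observable $O=d(\cdot,x_0)$ has norm at most 2. By Eq. (27) its values at $x_0$ and $x_*$ differ by $o(d_*)$, while those of $O$ differ by $d_*$. Both jets have probability at least $1/3$, so the error is $\gtrsim d_*=c_0/\ell^2$. ∎
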